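\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\def\mn{\medskip\noindent}
\def\ep{\epsilon}
\def\AA{\mathcal{A}}

\begin{document}

\title{A Short Proof of Local Survival for the\\ Contact Process on Galton-Watson Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang and Durrett proved that the contact process on a supercritical Galton-Watson tree with a subexponential offspring distribution has critical value $\lambda_2=0$ for local survival. We give a short, self-contained proof. One supermartingale bounds the probability that an infection started at the center of a star with $k$ leaves travels a distance of order $k$. Time reversal and a first moment computation turn this bound into local survival. The proof needs no estimate on how long a star stays infected, no second star to send the infection back, and no comparison with oriented percolation. It applies to almost every infinite tree, and it also gives Huang and Durrett's bound for geometric offspring distributions.
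\end{abstract}

\section{Introduction}

The contact process, due to Harris \cite{Harris}, describes an infection on a graph. Each infected vertex recovers at rate 1 and infects each healthy neighbor at rate $\lambda$. We write $\xi_t$ for the set of infected vertices at time $t$ when initially only the root $0$ is infected. Background can be found in Liggett \cite{Lig99}.

On trees, Pemantle \cite{Pem92} discovered that the infection can survive while leaving every finite set. One therefore distinguishes the critical values for global and local survival,
\begin{align*}
\lambda_1 &= \inf\{\lambda : P(\xi_t\neq\emptyset \hbox{ for all } t)>0\},\\
\lambda_2 &= \inf\{\lambda : \liminf_{t\to\infty} P(0\in\xi_t)>0\}.
\end{align*}
The condition in the second line implies that, with positive probability, the root is infected at arbitrarily large times. In particular $\lambda_1\le\lambda_2$.

\subsection{Stars}

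A star with $k$ leaves can hold the infection for a time that is exponential in $k$. Versions of this fact appear in \cite{Pem92,BBCS,ChaDur,MVY,HD}. The usual way to apply it has three stages. One shows that many leaves become infected, then that they remain numerous for a long time, and then that one of many attempts to cross a given path succeeds.

We need only the probability that the path is ever crossed, and we estimate it directly. Let
\begin{equation}\label{alpha}
\alpha=\alpha(\lambda)=\frac{\lambda}{1+2\lambda}\cdot\frac{\log(1+\lambda/2)}{\log(1+1/\lambda)}>0 .
\end{equation}
Lemma \ref{star} says that, for large $k$, an infection started at the center crosses an attached path of length at most $\alpha k$ with probability at least $1/(3+\lambda k)$.

The proof applies optional stopping to a function $W-\ep V$, where $W$ records the state of the star and $V$ the progress along the path. The form of $W$, an exponential in the number of infected leaves times a factor for the state of the center, is Pemantle's \cite[Section 4]{Pem92}. The constants $1+\lambda/2$ and $\lambda k/(1+2\lambda)$ come from \cite{HD}. The function $W$ fails to be superharmonic by an exponentially small amount, and the drift of $\ep V$ cancels this error. Jahnel, L\"uchtrath, and M\"onch \cite{JLM} also bound a hitting probability for the contact process by optional stopping, using a different function, in their work on global survival.

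\subsection{Galton-Watson trees}

Let $T$ be a Galton-Watson tree with offspring distribution $p_k$, $k\ge0$, and mean $\mu\in(1,\infty]$. We write $P_T$ and $E_T$ for probability and expectation given the tree, and $E$ for the expectation that also averages over $T$. Put
$$
\rho=\limsup_{k\to\infty}p_k^{1/k}.
$$
The distribution is called subexponential if $\rho=1$, that is, if $\limsup_k (1/k)\log p_k=0$. This is automatic when $\mu=\infty$. Pemantle \cite{Pem92} showed that $\lambda_2=0$ for stretched exponential distributions. Our aim is to prove the following extension, which is due to Huang and Durrett \cite{HD} (Theorem 3 in the arXiv version).

\begin{theorem}\label{main}
If $p_k$ is subexponential and $\mu>1$, then $\lambda_2=0$. More precisely, for every $\lambda>0$,
\begin{equation}\label{goal}
\inf_{t\ge0}P_T(0\in\xi_t)>0\quad\hbox{almost surely on the event that $T$ is infinite.}
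\end{equation}
\end{theorem}

\noindent
Taking expectations shows that the probability averaged over $T$ is also bounded away from 0. Bhamidi, Nam, Nguyen, and Sly \cite{BNNS} proved that $\lambda_1>0$ when $\rho<1$, so the hypothesis cannot be weakened. For such distributions our argument gives an upper bound on $\lambda_2$ with no extra work.

\begin{theorem}\label{quant}
If $\mu>1$ and $\rho\,\mu^{\alpha(\lambda)}>1$, then \eqref{goal} holds.
\end{theorem}

\noindent
For geometric distributions this is the bound obtained in \cite{HD}. We do not consider the results of that paper on finite random graphs.

The proof of Theorem \ref{main} in \cite{HD} follows Pemantle's plan. A star at the root passes the infection to distant stars, which later pass it back. This takes six lemmas on stars, two on paths, and two lemmas from \cite{Pem92}. Cardona-Tob\'on and Ortgiese \cite{CO} extend the same plan to trees with fitness. A second route is to find an infinite row of stars in the tree and use renormalization, as Bartha, Komj\'athy, and Valesin \cite{BKV} do for degree-penalized processes. See \cite{KSV} for a version with cliques in place of stars.

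In our proof the journey back to the root is the time reversal of the journey out, so the star at the root serves for both. Lemma \ref{return} shows that \eqref{goal} holds once the squared hitting probabilities of the vertices in some generation have expected sum larger than 1. This is a version for random trees of a theorem of Lalley and Sellke \cite{LS}. They used embedded Galton-Watson processes to show that, on the tree with degree $d+1$, survival is local if hitting probabilities decay at an exponential rate slower than $d^{-n/2}$. Related arguments are given by Salzano and Schonmann \cite{SS} and, for periodic trees, by Fernley \cite{Fer}. The idea of bounding $P(0\in\xi_t)$ by the same quantity for subtrees at earlier times is Pemantle's. Our contribution is the supermartingale $W-\ep V$ and the observation that a criterion of this type makes the other estimates unnecessary.

Section 2 treats the star and Section 3 the tree. We use only the graphical representation, optional stopping, and the fact that a Galton-Watson process with mean larger than 1 survives with positive probability and tends to infinity when it does \cite[Chapter I]{AN}.

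\section{A star with a path attached}

The graph $G_{k,r}$ consists of a path $0=v_0,v_1,\ldots,v_r$ and $k$ further vertices, called leaves, each adjacent only to the center $0$.

\begin{lemma}\label{star}
Fix $\lambda>0$. If $k$ is large and $1\le r\le\alpha k$, then the contact process on $G_{k,r}$ started from $\{0\}$ infects $v_r$ at some time with probability $h\ge 1/(3+\lambda k)$.
\end{lemma}

\begin{proof}
Put
$$
a=1+\frac\lambda2,\qquad b=1+\frac1\lambda,\qquad L=\frac{\lambda k}{1+2\lambda},\qquad \ep=\Big(1+\frac{\lambda k}{2}\Big)a^{-L}.
$$
By \eqref{alpha} we have $b^{\alpha k}=a^L$, so $\ep b^r\le1+\lambda k/2$. Let $i$ be the number of infected leaves. Let $j$ be the largest index for which $v_j$ is infected, with $j=0$ if there is none. Define
$$
W=\begin{cases} a^{-i} & \hbox{if the center is infected,}\\ 2a^{-i} & \hbox{if the center is healthy,}\end{cases}
\qquad\qquad V=b^j-1 .
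$$
We apply the generator $\AA$ of the process to these functions, at states in which $v_r$ is healthy.

\mn
{\bf The star.} If the center is healthy, then leaves recover at rate $i$, which multiplies $W$ by $a$. The center is reinfected at rate at least $\lambda i$, which halves $W$. Hence
$$
\AA W/W\le i(a-1)-\lambda i/2=0 .
$$
If the center is infected, then its recovery, the recovery of a leaf, and the infection of a leaf contribute the three terms in
$$
\AA W/W=1+\frac{\lambda i}{2}-\frac{\lambda^2(k-i)}{2+\lambda}.
$$
The right-hand side increases with $i$. At $i=L$ it equals $1-\lambda^2L/(4+2\lambda)$, which is negative for large $k$. Thus $\AA W\le0$ for $i\le L$, while $\AA W\le(1+\lambda k/2)a^{-L}=\ep$ for $i>L$. In all cases
\begin{equation}\label{AW}
\AA W\le\ep\,1_{\{\text{center infected}\}} .
\end{equation}

\mn
{\bf The path.} If no vertex of the path is infected, then $V$ is at its minimum, so $\AA V\ge0$. Otherwise $v_j$ infects $v_{j+1}$ at rate $\lambda$, which raises $V$ by $b^j/\lambda$. The only way for $V$ to fall is for $v_j$ to recover. This happens at rate 1 and costs at most $b^j-1$. Thus $\AA V\ge b^j-(b^j-1)=1$. In all cases
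\begin{equation}\label{AV}
\AA V\ge 1_{\{\text{center infected}\}} .
\end{equation}

Stop the process when $v_r$ is infected or the infection dies out. Since the graph is finite, this occurs almost surely. By \eqref{AW} and \eqref{AV}, $W-\ep V$ is a bounded supermartingale up to that time. It starts at 1, equals 2 at extinction, and is at least $-\ep b^r$ when $v_r$ is infected. Optional stopping gives
$$
1\ge2(1-h)-\ep b^rh .
$$
Therefore $h\ge1/(2+\ep b^r)\ge1/(3+\lambda k)$.
\end{proof}

\section{Proofs for Galton-Watson trees}

We use the graphical representation. Independent Poisson processes place recovery marks at rate 1 on each vertex and arrows at rate $\lambda$ on each directed edge. An infection path moves forward in time, may jump along finitely many arrows, and avoids recovery marks. We write $(x,s)\to(y,t)$ if such a path joins the two points, so that $\xi_t=\{y:(0,0)\to(y,t)\}$. Reversing both time and the arrows on an interval $[0,t]$ preserves the law of the representation.

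Let $|v|$ be the generation of $v$, and let $T_v$ be the tree formed by $v$ and its descendants, rooted at $v$. For $|v|=r\ge1$, let $\tau_v\in(0,\infty]$ be the first time an infection path from $(0,0)$ jumps to $v$ without having visited generation $r$ before. These times are determined by the recovery marks in generations $0,\ldots,r-1$ and the arrows on edges within generations $0,\ldots,r$. We call these marks and arrows the {\it top} of the representation. The top is independent of the representations on the trees $T_v$ with $|v|=r$.

\begin{lemma}\label{return}
If $\mu>1$ and, for some $r\ge1$,
\begin{equation}\label{crit}
E\sum_{|v|=r}P_T(\tau_v<\infty)^2>1,
\end{equation}
then \eqref{goal} holds.
\end{lemma}

\begin{proof}
{\bf Step 1. A branching process.} Given $T$, let $(\tau'_v)$ be an independent copy of the family $(\tau_v)_{|v|=r}$. For $S>1$, select the vertices in
$$
N=\{v: |v|=r \hbox{ and both $\tau_v$ and $\tau'_v$ lie in } [1/S,S]\}.
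$$
As $S\to\infty$, $E|N|$ increases to the left-hand side of \eqref{crit}. Fix $S$ with $E|N|>1$.

Repeat the selection in $T_v$ for each $v\in N$, with new independent randomness, and continue in this way. Let $\sigma(T)$ be the probability, given $T$, that every round selects at least one vertex. Conditioning on the first round gives
\begin{equation}\label{sigma}
\sigma(T)=E_T\Big[1-\prod_{v\in N}\big(1-\sigma(T_v)\big)\Big].
\end{equation}
The set $N$ depends on $T$ only through generations $0,\ldots,r$. Given these, the trees $T_v$ with $|v|=r$ are independent copies of $T$. So when we average over $T$, the numbers selected in successive rounds form a Galton-Watson process with mean $E|N|>1$. Hence $E\sigma(T)>0$.

\mn
{\bf Step 2. Return to the root.} Let $u_T(t)=P_T(0\in\xi_t)$ and $c=e^{-2S}$. We claim that, for every locally finite rooted tree $T$ and every $t\ge0$,
\begin{equation}\label{claim}
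u_T(t)\ge c\,\sigma(T).
\end{equation}
This holds for $t\le2S$, since the root has no recovery mark in $[0,t]$ with probability at least $c$. We proceed by induction in steps of length $2/S$. Let $t>2S$, and suppose that \eqref{claim} holds for all trees at all times up to $t-2/S$.

Take one graphical representation on $[0,t]$. Read the times $\tau_v$ from it and the times $\tau'_v$ from its reversal. To find $N$ we use the first family only on $[0,S]$ and the second only on $[t-S,t]$. These intervals are disjoint, so $N$ has the same law as in Step 1. For each $v\in N$,
$$
(0,0)\to(v,\tau_v)\qquad\hbox{and}\qquad(v,t-\tau'_v)\to(0,t).
$$
Thus $0\in\xi_t$ if, for some $v\in N$, we have $(v,\tau_v)\to(v,t-\tau'_v)$ inside $T_v$. Given the top of the representation, these events are independent and have probabilities $u_{T_v}(t-\tau_v-\tau'_v)$. Since $0<t-\tau_v-\tau'_v\le t-2/S$, the induction hypothesis gives
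$$
u_T(t)\ge E_T\Big[1-\prod_{v\in N}\big(1-c\,\sigma(T_v)\big)\Big]
\ge c\,E_T\Big[1-\prod_{v\in N}\big(1-\sigma(T_v)\big)\Big].
$$
For the second inequality, consider independent trials with success probabilities $\sigma(T_v)$, and keep each success independently with probability $c$. Given that there is a success, at least one is kept with probability at least $c$. By \eqref{sigma} the right-hand side equals $c\,\sigma(T)$, which proves \eqref{claim}.

\mn
{\bf Step 3. Almost every infinite tree.} By Step 1, the event $\{\sigma(T)=0\}$ has probability $q<1$. Let $Z_n$ be the size of generation $n$. The probability that $T$ is infinite and $\sigma(T_w)=0$ for every vertex $w$ is at most $E(q^{Z_n};Z_n>0)$. This tends to 0, because $Z_n$ either is eventually 0 or tends to infinity. So almost every infinite $T$ has a vertex $w$ with $\sigma(T_w)>0$. For this $w$,
$$
u_T(t+2)\ge P_T\big((0,0)\to(w,1)\big)\;u_{T_w}(t)\;P_T\big((w,t+1)\to(0,t+2)\big).
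$$
The outer factors are positive and do not depend on $t$, and the middle one is at least $c\,\sigma(T_w)$ by \eqref{claim}. Since $u_T(t)\ge e^{-2}$ for $t\le2$, \eqref{goal} follows.
\end{proof}

\mn
{\bf Proof of Theorem \ref{quant}.} Take $k$ large and $r=\lfloor\alpha k\rfloor\ge2$. Suppose that the root has $k+1$ children and that $|v|=r$. The path from $0$ to $v$ and the other $k$ children of the root form a copy of $G_{k,r}$, whose only vertex in generation $r$ is $v$. Lemma \ref{star} therefore gives $P_T(\tau_v<\infty)\ge1/(3+\lambda k)$. Given that the root has $k+1$ children, generation $r$ has mean size $(k+1)\mu^{r-1}$. Hence
$$
E\sum_{|v|=r}P_T(\tau_v<\infty)^2\ge\frac{(k+1)\,p_{k+1}\,\mu^{\lfloor\alpha k\rfloor-1}}{(3+\lambda k)^2}.
$$
If $\mu<\infty$, the $k$th root of the right-hand side has $\limsup$ equal to $\rho\mu^\alpha>1$. If $\mu=\infty$, the right-hand side is infinite whenever $p_{k+1}>0$. In either case \eqref{crit} holds for some $k$, and Lemma \ref{return} applies. \qed

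\mn
{\bf Proof of Theorem \ref{main}.} Here $\rho=1$ and $\mu>1$. Since $\alpha(\lambda)>0$, Theorem \ref{quant} gives \eqref{goal} for every $\lambda>0$. Letting $\lambda$ run through a sequence tending to 0 shows that $\lambda_2=0$ on almost every infinite tree. \qed

\mn
{\bf Geometric distributions.} If $p_k=(1-p)^{k-1}p$ for $k\ge1$, then $\rho=1-p$ and $\mu=1/p$. The hypothesis of Theorem \ref{quant} becomes $\alpha(\lambda)>\log(1-p)/\log p$, or equivalently
$$
\Big(\frac{\lambda}{1+\lambda}\Big)^{\log(1-p)/\log p}\,(1+\lambda/2)^{\lambda/(1+2\lambda)}>1 .
$$
This is the sufficient condition found in \cite{HD}. For $p=1/2$ it holds at $\lambda=2.5$, where $\alpha\approx1.004$, and we recover their bound $\lambda_2\le2.5$.

\end{document}
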